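\documentclass[11pt,paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,bm}

\title{Recoil and a speed limit for anomalous magnetic propulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We compute the recoil of a charged rotating shell filled with a chiral lepton gas whose neutrinos are allowed to escape. For a gray medium we obtain an exact formula, valid at any optical depth, which includes redshift and light bending and has the earlier balloon and jet pictures as limits. We then show that charge neutrality and the loss of chirality fix the time integral of the anomalous energy flux, however long the release takes. The recoil is largest at a finite magnetic field, and for the parameters of a young pulsar it does not exceed about $10^{-5}$ meters per second.
}

\begin{document}
\maketitle

\section{Introduction}
\label{S:intro}

Anomalies originate at short distances, but they control part of the long distance behavior of a quantum theory. A gas of chiral fermions in a magnetic field transports charge and energy along the field even in equilibrium \cite{Vilenkin,FKW}, with coefficients determined by the anomaly \cite{SonSurowka}. An energy flux is also a momentum density, so such a gas carries momentum while at rest. Several authors have asked whether this could explain pulsar kicks, the velocities of hundreds of kilometers per second which neutron stars acquire at birth \cite{Hobbs,Charbonneau,Kaminski,ShaverinYarom,Shaverin}.

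There are two competing estimates of the recoil. Kaminski et al.\ \cite{Kaminski} treat the star as a jet engine. They multiply an anomalous flux by the cross section of the star and by the emission time $t_e$, and find about $10^3$ km/s. Shaverin \cite{Shaverin}, following \cite{ShaverinYarom}, treats it as a balloon. He computes the hydrostatic momentum $P$ of a lepton gas inside a charged rotating shell of mass $M$ and radius $R$, and takes the recoil velocity to be $-P/M$. The two prescriptions differ by a factor of order $t_e/R\gtrsim 10^4$. Neither follows from a calculation of the escape. As stressed in \cite{Shaverin}, the use of $-P/M$ is a substitute for the unknown solution of the coupled equations for gas and shell. The more recent estimate of \cite{YamamotoYang} makes the same substitution.

In this work we derive the recoil in the geometry of \cite{Shaverin}. The coupled solution is not needed, because the momentum carried off by the neutrinos obeys a sum rule. For a homogeneous interior with neutrino mean free path $\lambda$ we find
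\begin{equation}
\label{E:intro}
	v=-\frac{N}{M}\left(g\,P_\nu+h\int_0^\infty\! dt\,P(t)\right)\,,
	\qquad
	h\big|_{\text{flat space}}=\frac{1}{3\lambda+aR}\,.
\end{equation}
Here $N$ is the redshift factor of the shell, $P_\nu$ is the initial momentum of the neutrinos and $P(t)$ is the momentum of the matter which stays behind. The coefficient $g$ equals one for a transparent vessel in flat space, and $a$ is an explicit function of $R/\lambda$ with limits $3/2$ and $\sqrt3$. The first term is the balloon and the second is the jet. We give $h$ exactly in the gravitational field of the shell, where it can have either sign.

Our second result concerns the time integral in \eqref{E:intro}. Electrons cannot leave the vessel, so an Ohmic current must cancel their chiral magnetic current. It also cancels all of the anomalous energy flux except for a thermoelectric remainder. Meanwhile chirality is lost, both through the electron mass and through the anomaly. These two loss channels are known \cite{GKR,Figueroa}. We show that together they limit the distance over which the anomaly can displace energy to a few nanometers. This bounds the recoil uniformly in the emission time and in the magnetic field, ten orders of magnitude below observed kicks.

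Our model is idealized. The medium is rigid, its opacity is independent of time and of neutrino energy, and neutrino emission is isotropic. On the other hand, the sum rule places no condition on the emission rate or the equation of state. It therefore includes the readjustment of the temperature whose importance for kicks was emphasized in \cite{JankaRaffelt}.

We should also say what is not covered. A magnetic field makes the weak reaction rates themselves anisotropic. This has no effect in equilibrium \cite{KSV}, but it can produce a recoil where neutrinos decouple \cite{ArrasLai,Yamamoto26}. Such mechanisms, and the one proposed in \cite{FukushimaYu}, act on the neutrinos directly. Our bound does not apply to them.

\section{Neutrino transport inside a charged spinning shell}
\label{S:transport}

We use units with $\hbar=c=G=1$. The background is a shell of mass $M$, charge $Q$ and areal radius $R$, rotating slowly about the $z$ axis with angular velocity $\omega$ \cite{Pfister,Shaverin}. The rotation generates a uniform magnetic field $B\hat{\bm z}$ inside the shell. We keep this field and drop all other effects of order $\omega R$. The interior is then flat, with inertial coordinates $(t,\bm x)$ and volume $V=4\pi R^3/3$. The exterior is the Reissner--Nordstr\"om geometry with
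\begin{equation}
	N(r)^2=1-\frac{2M}{r}+\frac{Q^2}{r^2}\,,\qquad N\equiv N(R)\,.
\end{equation}
We take the shell to lie outside the photon sphere, which is always so for $R>3M$. As in \cite{Shaverin}, the contents of the shell do not affect the metric.

The shell holds the lepton gas together with a rigid medium of nucleons. At $t=0$ it becomes transparent to neutrinos, while everything else remains trapped. Let $I(t,\bm x,\bm\Omega)$ be the energy intensity of neutrinos and antineutrinos moving in the direction $\bm\Omega$, and let $U=\int d\Omega\, I$. Let $\epsilon$ and $\bm q$ be the energy density and flux of the trapped matter, electromagnetic field included. For $t>0$,
\begin{equation}
\label{E:transport}
	(\partial_t+\bm\Omega\cdot\bm\nabla)I=-\kappa I+\frac{j}{4\pi}\,,
	\qquad
	\partial_t\epsilon+\bm\nabla\cdot\bm q=\kappa U-j\,,
\end{equation}
and no neutrinos enter from outside. The bounded function $\kappa(r)$ is the total opacity. The emissivity $j(t,\bm x)$ includes scattered neutrinos and may depend in any way on the state of the system. We set $\bm q=0$ outside the shell, so that energy which reaches the wall is deposited there. We assume that all neutrinos eventually escape and that $\epsilon$ is spherically symmetric at $t=0$ and at $t=\infty$.

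Consider a neutrino which crosses the shell at an angle $\theta$ to the outward normal $\bm n$. Its impact vector $\bm\rho=\bm x-(\bm x\cdot\bm\Omega)\bm\Omega$ has length $\rho=R\sin\theta$. It reaches infinity with its energy multiplied by $N$ and with direction
\begin{equation}
\label{E:k}
	\bm k=\bm\Omega\cos\delta-\hat{\bm\rho}\sin\delta\,,
	\qquad
	\theta+\delta=\int_R^\infty\frac{dr}{r^2}\left(\frac{N^2}{\rho^2}-\frac{N(r)^2}{r^2}\right)^{-1/2}\,.
\end{equation}
The total momentum radiated is
\begin{equation}
	\bm P_{\rm rad}=N\int_0^\infty\! dt\oint dA\int_{\bm\Omega\cdot\bm n>0}\!\! d\Omega\;(\bm\Omega\cdot\bm n)\,I\,\bm k\,.
\end{equation}
We measure velocities in the frame where the whole system initially has no momentum. To first order in the ratio of the released energy to $M$, gravitational and electromagnetic waves carry no momentum, and the momentum balance at infinity gives $\bm v=-\bm P_{\rm rad}/M$. This holds however the shell and the gas shared their momentum beforehand, which avoids the difficulty raised in \cite{Shaverin}.

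To evaluate $\bm P_{\rm rad}$ we borrow the adjoint method of neutron transport theory \cite{CaseZweifel}. Define $\bm\Psi(\bm x,\bm\Omega)$ by
\begin{equation}
\label{E:adjoint}
	-(\bm\Omega\cdot\bm\nabla)\bm\Psi=\kappa\,(\bar{\bm\Psi}-\bm\Psi)\,,
	\qquad
	\bar{\bm\Psi}=\int\frac{d\Omega}{4\pi}\bm\Psi\,,
\end{equation}
with $\bm\Psi=\bm k$ for outgoing directions on the shell. One may think of $\bm\Psi$ as the mean final direction of a packet of energy which starts at $(\bm x,\bm\Omega)$. In appendix \ref{A:adjoint} we show that \eqref{E:adjoint} has a unique bounded solution, and that
\begin{equation}
\label{E:f}
	\bar{\bm\Psi}=f(r)\,\hat{\bm x}\,,\qquad |f|\leq1\,,
\end{equation}
with $f$ continuous on $[0,R]$.

Multiply the first equation in \eqref{E:transport} by $\bm\Psi$ and integrate over $\bm x$ and $\bm\Omega$. After an integration by parts, and using \eqref{E:adjoint}, the bulk terms reduce to $\int d^3x\,(j-\kappa U)\bar{\bm\Psi}$. This is canceled by adding the integral of $\bar{\bm\Psi}$ times the second equation. Hence
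\begin{equation}
\label{E:identity}
	\frac{d}{dt}\int d^3x\left(\epsilon\,\bar{\bm\Psi}+\int d\Omega\,I\,\bm\Psi\right)
	=-\oint dA\int_{\bm\Omega\cdot\bm n>0}\!\! d\Omega\,(\bm\Omega\cdot\bm n)\,I\,\bm k-\int d^3x\,\bar{\bm\Psi}\;\bm\nabla\cdot\bm q\,.
\end{equation}
The unknown emissivity has dropped out. We now integrate over time. The terms with $\epsilon$ vanish at both ends by spherical symmetry, and we obtain the sum rule
\begin{equation}
\label{E:sumrule}
	\bm P_{\rm rad}=N\int d^3x\left(\int d\Omega\,I\big|_{t=0}\bm\Psi-\bar{\bm\Psi}\;\bm\nabla\cdot\bm W\right)\,,
	\qquad
	\bm W=\int_0^\infty\! dt\,\bm q\,.
\end{equation}

Suppose that the initial intensity is homogeneous, as in \cite{Shaverin}, with total momentum $P_\nu\hat{\bm z}$. (An isotropic, spherically symmetric part may be added, since it does not contribute.) Rotational covariance implies $\int d^3x\,\bm\Psi=gV\bm\Omega$ for some number $g$, so the first term of \eqref{E:sumrule} equals $NgP_\nu\hat{\bm z}$. For the second term we will need only fluxes of the form $\bm W=W(r)\hat{\bm z}$. The angular integral then gives
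\begin{equation}
\label{E:radial}
	v=-\frac{N}{M}\left(g\,P_\nu-\frac{4\pi}{3}\int r^2f(r)\,dW(r)\right)\,,
\end{equation}
where the integral includes the drop of $W$ to zero at the wall. If $W$ is uniform only this drop contributes. Writing $P(t)=\int d^3x\,q_z$, we arrive at \eqref{E:intro} with $h=f(R)/R$.

For a uniform opacity $\kappa=1/\lambda$ the coefficient $h$ can be found in closed form. In appendix \ref{A:ball} we show that, with $\tau=\kappa R$,
\begin{equation}
\label{E:h}
	h=\frac{1}{3+a\tau}\left\langle\kappa\,\frac{\cos(\theta+\delta)}{\cos\theta}-\frac{1}{\rho}\frac{d}{d\rho}\big(\rho\sin\delta\big)\right\rangle\,,
	\qquad
	a=\left\langle\frac{1}{\cos\theta}\right\rangle\,.
\end{equation}
The brackets denote an average over the energy which leaves a conservatively scattering ball containing a uniform isotropic source. This is a classical, spherically symmetric problem \cite{Heaslet} which involves neither gravity nor the anomaly. It depends only on $\tau$, and gives
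\begin{equation}
\label{E:a}
	3+a\tau=\frac{3}{2\tau}\left(\tau^2z_1+3\tau z_2+3z_3\right)\,,
	\qquad
	z_n=\int_0^1dc\;c^n\big(X(c)-Y(c)\big)\,,
\end{equation}
where $X$ and $Y$ are Chandrasekhar's functions for a conservative slab of optical thickness $2\tau$ \cite{Chandrasekhar}. We have $1\leq a\leq2$ for all $\tau$, with $a(0)=3/2$ and $a(\infty)=\sqrt3$.

Setting $\delta=0$ in \eqref{E:h} gives the flat space value quoted in \eqref{E:intro}. To first order in $u=2M/R$ the deflection is $\delta=u\tan(\theta/2)$ \cite{Beloborodov}. The two terms in the brackets of \eqref{E:h} then average to $\kappa\,(1-u(a-1))$ and $-ua/R$, so that
\begin{equation}
\label{E:hweak}
	hR=\frac{\tau-u\,\big(a+(a-1)\tau\big)}{3+a\tau}+\mathcal O(u^2)\,.
\end{equation}
Light bending weakens the recoil of an opaque vessel. For $\tau\lesssim3M/R$ it reverses the recoil, since radiation emitted at one pole is pulled toward the other. There is also no enhancement near the horizon of the kind suggested in \cite{Shaverin}. For any radius, $|\bm P_{\rm rad}|$ is at most $N$ times the locally measured energy which is released, and $N$ vanishes at the horizon.

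We can now place the two earlier estimates. For $\kappa=0$ and no gravity we have $g=1$ and $h=0$. Equation \eqref{E:intro} then gives the balloon formula, but only for the momentum carried by particles which escape. In an opaque vessel this term is suppressed, because $|g|\leq3/(2\tau)$ (appendix \ref{A:adjoint}), while $hR\to1/\sqrt3$ in flat space. A uniform flux $q_z$ maintained for a time $t_e$ then yields
\begin{equation}
\label{E:jet}
	v=-\frac{4}{3\sqrt3}\,\frac{\pi R^2\,q_z\,t_e}{M}\,.
\end{equation}
This is the jet formula with a definite coefficient. The flux heats one hemisphere and cools the other, and the excess is radiated for as long as the flux lasts.

The growth with $t_e$ is not an artifact of a gray opacity. For a uniform medium whose opacity $\kappa(E)$ depends on the neutrino energy $E$, the function $\bm x+\bm\Omega/\kappa(E)$ solves the differential equation in \eqref{E:adjoint}, and its angular average is independent of $E$. The steps leading to \eqref{E:sumrule} can be repeated with this function. For an isotropic, spherically symmetric initial intensity they give
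\begin{equation}
	\sum_{\text{escaping}}E\left(\bm x_{\rm exit}+\frac{\bm\Omega}{\kappa(E)}\right)=\int d^3x\,\bm W\,.
\end{equation}
Thus, in the opaque limit, the time integral of $P$ fixes the dipole moment of the emitted energy for any spectrum.

\section{A propulsion mechanism limited by chirality loss}
\label{S:propulsion}

It remains to determine $W$. Let $\mu_R$ and $\mu_L$ be the chemical potentials of right and left handed electrons, let $q_e=-e$ be their charge, and define
\begin{equation}
	\mu=\frac{\mu_R+\mu_L}{2}\,,\qquad\Delta=\mu_R-\mu_L\,,\qquad b=\frac{q_eB}{4\pi^2}\,.
\end{equation}
The lowest Landau level carries the number currents $b\mu_R$ and $-b\mu_L$ and the energy flux $b\mu\Delta$. The last of these is the magnetic momentum density of \cite{Shaverin}, where $-\Delta/2$ is called $\mu_-$. It belongs entirely to the electrons. The neutrinos start out isotropic, so $P_\nu=0$ and the balloon term is absent.

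We work to leading order in the ratio of electronic length scales to macroscopic ones, the latter including $\lambda$. The electronic scales are the electron mean free path and the length $\ell_*$ defined below. At zeroth order, the temperature $T$, the chemical potential $\mu$ and the density $n_R$ of right handed electrons are functions of $t$ and $r$ which we will not need to know. At first order, the electron number current and the energy flux along the field are
\begin{equation}
\label{E:constitutive}
	J_z=b\Delta+\sigma\,(F_z-S\,\partial_zT)\,,
	\qquad
	q_z=b\mu\Delta+\Pi\,\sigma\,(F_z-S\,\partial_zT)+\ldots\,.
\end{equation}
Here $\bm F=q_e\bm{\mathcal E}-\bm\nabla\mu$, with $\bm{\mathcal E}$ the electric field. The coefficient $\sigma$ is the conductivity for electron number, $S$ is the thermopower, and $\Pi$ is the mean energy which the Ohmic current carries per electron.

The dots in \eqref{E:constitutive} stand for heat conduction and the Poynting flux. These, and the transverse components of $\bm q$, are driven by gradients of the spherical background. They are odd under $\bm x\to-\bm x$, so their divergence is even. Since $\bar{\bm\Psi}$ is odd, they do not contribute to \eqref{E:sumrule}.

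Weak interactions conserve the number of right handed electrons. It changes only through the anomaly and through collisions which flip chirality. We write the net rate of these collisions per unit volume as $\gamma\Delta$, with $\gamma>0$. Combining the anomaly $b\,q_e\mathcal E_z$ with the divergence of the current $b\mu_R$ gives
\begin{equation}
\label{E:nR}
	\partial_tn_R=bF_z-\gamma\Delta\,,
\end{equation}
where gradients of $\Delta$ have been dropped because they are of higher order.

We must also account for Maxwell's equations. In a young neutron star the magnetic field takes years to diffuse across one meter. It therefore keeps its uniform value during the release, and Amp\`ere's law requires $\bm J=0$. (We ignore the chiral plasma instability, which is ineffective in proto-neutron stars \cite{GKR,Skoutnev}.) The cancellation of the anomalous current in a closed vessel is in the spirit of Bloch's theorem \cite{YamamotoBloch}. Here it holds locally. Setting $J_z=0$ in \eqref{E:constitutive} and inserting the resulting $F_z$ into \eqref{E:nR}, we find
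\begin{equation}
\label{E:screened}
	q_z=(\mu-\Pi)\,b\Delta+\ldots\,,
	\qquad
	\left(\gamma+\frac{b^2}{\sigma}\right)\Delta=-\partial_tn_R+bS\,\partial_zT\,.
\end{equation}
The two terms multiplying $\Delta$ correspond to the relaxation rates $\Gamma_m$ and $\Gamma_B$ of \cite{GKR}. The term with $\partial_zT$ adds an odd piece to $q_z$, which again does not contribute.

The even part of $q_z$ is therefore proportional to $\partial_tn_R$, and its time integral is a line integral in the space of thermodynamic states,
\begin{equation}
\label{E:W}
	W(r)=\int(\Pi-\mu)\,\ell\;dn_R\,,
	\qquad
	\ell=\frac{b}{\gamma+b^2/\sigma}\,.
\end{equation}
Together, \eqref{E:radial} and \eqref{E:W} give the recoil. Each right handed electron which disappears displaces an energy $\mu-\Pi$ through a distance $\ell$. The duration of the release does not appear. A slower release sustains the flux for longer, but with a proportionally smaller $\Delta$.

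The length $\ell$ cannot be made large by raising the field. Since $\gamma+b^2/\sigma\geq2|b|\sqrt{\gamma/\sigma}$,
\begin{equation}
\label{E:ellstar}
	|\ell|\leq\ell_*\equiv\frac12\sqrt{\frac{\sigma}{\gamma}}\,,
\end{equation}
with equality at $b^2=\gamma\sigma$. A weak field drives little current, while a strong one uses up the chirality through the anomaly.

Let $n_*$ be the number of local maxima of $|W(r)|$, so that $n_*=1$ for a flat, monotonic or single peaked profile. Then $\int|dW|\leq2n_*\max|W|$. Using $|f|\leq1$ in \eqref{E:radial}, we conclude that
\begin{equation}
\label{E:bound}
	|v|\leq2n_*\,\frac{NV}{MR}\;\max_r\int\ell_*\,|\Pi-\mu|\,|dn_R|\,.
\end{equation}
This holds for every opacity profile $\kappa(r)$, every cooling history and every value of $B$.

To turn \eqref{E:bound} into a number we need the transport coefficients. In appendix \ref{A:electrons} we evaluate them for degenerate electrons of mass $m$ scattering off protons, with $eB\ll\mu^2$. The result is
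\begin{equation}
\label{E:coefficients}
	\Pi-\mu=\frac{4\pi^2T^2/3+\Delta^2}{\mu}\,,
	\qquad
	\ell_*=\frac{\sqrt3\,\pi}{2\alpha^2m\Lambda}\simeq\frac{20\ {\rm nm}}{\Lambda}\,,
	\qquad
	eB_*=\frac{2m\mu}{\sqrt3}\,,
\end{equation}
where $\alpha$ is the fine structure constant, $\Lambda$ is a Coulomb logarithm and $B_*$ is the field at which $|\ell|=\ell_*$. The density enters $\ell_*$ only through the logarithm. For $\mu=200$ MeV we have $B_*\simeq2\times10^{16}$ G, while the condition $eB\ll\mu^2$ reads $B\ll7\times10^{18}$ G.

Note that $\Pi>\mu$. The return current removes the whole anomalous flux $b\mu\Delta$ and leaves a smaller flux in the opposite direction. For a homogeneous interior with $B\ll B_*$ and $|\Delta|\ll T\ll\mu$, we may use $dn_R=\mu^2d\mu/2\pi^2$ in \eqref{E:W}. The recoil then takes the explicit form
\begin{equation}
\label{E:explicit}
	v=-\frac{NhV}{M}\,\frac{\pi q_eB}{\alpha^2m^2\Lambda}\int_{\mu_{\rm initial}}^{\mu_{\rm final}}T^2\,d\mu\,,
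\end{equation}
with $h$ given by \eqref{E:h}.

Let us apply \eqref{E:bound} to a pulsar, taking $R=10$ km, $\Lambda=4$ and $n_*=1$, and identifying $M$ with the mass of the nucleons. We generously allow $|\Pi-\mu|$ to be as large as 200 MeV. We also let all right handed electrons disappear from matter with electron fraction $0.4$, so that $V\int|dn_R|=0.2\,M/m_N$, with $m_N$ the nucleon mass. Then
\begin{equation}
\label{E:number}
	|v|\leq0.085\,\frac{\ell_*}{R}\simeq1.3\times10^{-5}\ {\rm m/s}\,.
\end{equation}
A kick of 100 km/s would require $\ell_*\simeq40$ m in place of 5 nm. Additional processes which flip chirality or scatter electrons only reduce $\ell_*$. Within our model, then, the chiral magnetic effect cannot account for pulsar kicks at any field strength in the range above.

We end by comparing with earlier estimates. For $B=10^{15}$ G, $\mu=200$ MeV, $|\Delta|=140$ MeV and $M=1.4M_\odot$, the balloon formula of \cite{Shaverin} gives about $0.4$ km/s, and it grows linearly with $B$. The momentum which it assigns to the recoil is carried by electrons, which never leave the vessel. The jet picture of \cite{Kaminski} has the correct dependence on time for a prescribed energy flux, as \eqref{E:jet} shows. But the flux cannot be prescribed, because its time integral is fixed by \eqref{E:W}.

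Yamamoto and Yang \cite{YamamotoYang} have proposed that neutrinos drive the electrons out of equilibrium and so generate a chiral magnetic flux with $\Delta=0$, leading to kicks of $10^2$--$10^3$ km/s. Equation \eqref{E:constitutive} does not cover this case, but a similar limitation applies. For isotropic distributions $f_R(E)$ and $f_L(E)$, the lowest Landau level carries the energy flux $b\int dE\,E\,(f_R-f_L)$. In \cite{YamamotoYang} weak processes add a source $s(t,E)$ to $\partial_tf_L$, and chirality flips are omitted on the grounds that they do not affect the current. The flux then grows linearly in time and is evaluated after $0.1$ s. However, the flux depends on the difference $f_R-f_L$, which flips do change. Restoring elastic flips at a rate $w(E)$ per electron, and starting from $f_R=f_L$, we have
\begin{equation}
	\partial_t(f_R-f_L)=-2w\,(f_R-f_L)-s
	\qquad\Longrightarrow\qquad
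	|f_R-f_L|\leq\frac{\max_t|s|}{2w}\,.
\end{equation}
The growth stops after a time $1/2w$. At the density of $10^{10}\,{\rm g/cm^3}$ used in \cite{YamamotoYang}, the rate \eqref{E:rates} makes this time shorter than $10^{-12}$ s for electrons of 30 MeV.

\begin{appendix}

\section{The final direction of an escaping neutrino}
\label{A:adjoint}

Let $s_0(\bm x,\bm\Omega)$ be the distance from $\bm x$ to the shell along $\bm\Omega$, and let $D(s)=\exp\left(-\int_0^sds'\,\kappa(\bm x+s'\bm\Omega)\right)$. Integrating \eqref{E:adjoint} along the ray gives
\begin{equation}
\label{E:ray}
	\bm\Psi(\bm x,\bm\Omega)=D(s_0)\,\bm k+\int_0^{s_0}ds\,\kappa(\bm x+s\bm\Omega)\,D(s)\,\bar{\bm\Psi}(\bm x+s\bm\Omega)\,,
\end{equation}
where $\bm k$ is evaluated at the exit point. The weights on the right hand side are non-negative and sum to one. Averaging over $\bm\Omega$, we obtain
\begin{equation}
\label{E:fixedpoint}
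	\bar{\bm\Psi}=\bm p+K\bar{\bm\Psi}\,,
	\qquad
	\bm p=\int\frac{d\Omega}{4\pi}\,D(s_0)\,\bm k\,.
\end{equation}
The operator $K$ is positive, and its norm on bounded functions is at most $1-e^{-2R\sup\kappa}<1$. Thus \eqref{E:fixedpoint} has a unique bounded solution, which is obtained by iteration.

Since $|\bm k|=1$, the iteration preserves $|\bar{\bm\Psi}|\leq1$, and \eqref{E:ray} then gives $|\bm\Psi|\leq1$. The function $\bm p$ is continuous on the closed ball. So is $K\bar{\bm\Psi}$, because the kernel of $K$ has only an integrable singularity. Uniqueness makes the solution covariant under rotations, which proves \eqref{E:f}.

To bound $g$ for uniform $\kappa$, take the scalar product of \eqref{E:adjoint} with $\bm\Omega$, average over $\bm\Omega$ and integrate over the ball. The term with $\bar{\bm\Psi}$ averages to zero, leaving
\begin{equation}
	\kappa\,gV=\oint dA\int\frac{d\Omega}{4\pi}\,(\bm\Omega\cdot\bm n)\,(\bm\Omega\cdot\bm\Psi)\,.
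\end{equation}
The right hand side is at most $2\pi R^2$ in magnitude, so $|g|\leq3/(2\tau)$. For $\kappa=0$ we have $\bm\Psi=\bm k$, and
\begin{equation}
	g=3\int_0^{\pi/2}d\theta\,\sin\theta\cos^2\theta\cos\delta\,,
\end{equation}
which equals one when $\delta=0$.

\section{Response of a homogeneous interior}
\label{A:ball}

For uniform $\kappa$ the operator in \eqref{E:fixedpoint} is a convolution,
\begin{equation}
	K\varphi=\kappa\,G*(\chi\varphi)\,,\qquad G(\bm x)=\frac{e^{-\kappa|\bm x|}}{4\pi|\bm x|^2}\,,
\end{equation}
where $\chi$ equals one inside the ball and zero outside. The operator $K$ is symmetric. Our strategy is to take the divergence of \eqref{E:fixedpoint}, which turns the dipole problem into a spherically symmetric one.

We start with $\bm p$. At fixed $\bm\Omega$ we have $s_0=\sqrt{R^2-\rho^2}-\bm x\cdot\bm\Omega$, and therefore $\bm\nabla s_0=-\bm\Omega-\hat{\bm\rho}\tan\theta$. The deflection $\delta$ depends only on $\rho$. Using \eqref{E:k},
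\begin{equation}
\label{E:Phi}
	\bm\nabla\cdot\left(e^{-\kappa s_0}\bm k\right)=e^{-\kappa s_0}\,\Phi(\theta)\,,
	\qquad
	\Phi=\kappa\,(\cos\delta-\sin\delta\tan\theta)-\frac1\rho\frac{d}{d\rho}(\rho\sin\delta)\,.
\end{equation}
The function $\Phi$ is the quantity averaged in \eqref{E:h}.

The singularities of $\bm\nabla\bm p$ at grazing angles are integrable, and $K$ is also a contraction on integrable functions. The derivatives of the iterates of \eqref{E:fixedpoint} are therefore bounded in $L^1$, and we may differentiate under the convolution. The derivative of $\chi$ gives a surface term. With $\mathcal D=\bm\nabla\cdot\bar{\bm\Psi}$,
\begin{equation}
\label{E:div}
	\mathcal D=\bm\nabla\cdot\bm p+K\mathcal D-\kappa f(R)\,G*\delta(r-R)\,.
\end{equation}

Now let $j_0(r)$ solve $j_0=1+Kj_0$. It is the stationary emissivity of a conservatively scattering ball with a uniform source of unit strength, and the corresponding energy density is $U_0=G*(\chi j_0)$. Multiply \eqref{E:div} by $j_0$, integrate over the ball and use the symmetry of $G$. This gives
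\begin{equation}
	\int j_0\,\mathcal D=\int j_0\,\bm\nabla\cdot\bm p+\int(j_0-1)\,\mathcal D-4\pi R^2f(R)\,\big(j_0(R)-1\big)\,.
\end{equation}
By Gauss' theorem $\int\mathcal D=4\pi R^2f(R)$, and so
\begin{equation}
\label{E:fR}
	4\pi R^2f(R)\,j_0(R)=\int d^3x\,j_0\int\frac{d\Omega}{4\pi}\,e^{-\kappa s_0}\,\Phi=V\langle\Phi\rangle\,.
\end{equation}
In the last step we used that $j_0\,e^{-\kappa s_0}/4\pi$ is the power which escapes after a last interaction at $\bm x$, and that the total escaping power is $V$.

The flux through the surface of this ball is $R/3$, and all of it is outgoing. Hence $U_0(R)=aR/3$ and
\begin{equation}
\label{E:j0R}
	j_0(R)=1+\kappa U_0(R)=1+\frac{a\tau}{3}\,.
\end{equation}
Inserting this into \eqref{E:fR} and using $h=f(R)/R$ proves \eqref{E:h}.

Explicitly, with $c=\cos\theta$, the weight in the average is proportional to $\mathcal I(c)\,c\,dc$, where
\begin{equation}
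	\mathcal I(c)=\int_0^{2Rc}ds\,e^{-\kappa s}\,j_0\Big(\sqrt{R^2-2Rsc+s^2}\Big)\,.
\end{equation}
A convolution of non-negative, radially non-increasing functions is again radially non-increasing. Every term of $j_0=\sum_nK^n1$ therefore has this property, and $\mathcal I$ increases with $c$. It follows that $a=\int\mathcal I\,dc\big/\!\int\mathcal I\,c\,dc$ lies between 1 and 2. As $\tau\to0$ we have $\mathcal I\propto c$ and $a\to3/2$.

The solution of the uniformly heated ball in terms of $X$ and $Y$ is known \cite{Heaslet}. For completeness we derive the form \eqref{E:a}. Set $\kappa=1$. After the angular integration, the odd function $\phi(x)=x\,j_0(|x|)$ obeys the slab equation $\phi=x+K_1\phi$ on $[-\tau,\tau]$. Here $K_1$ has the kernel $\frac12E_1(|x-x'|)$, with $E_1$ the exponential integral.

Let $\Sigma=(1-K_1)^{-1}\delta(x-\tau)$ be the emissivity of a slab with a unit isotropic source on one face. The symmetry of $K_1$ gives $\phi(\tau)=\int x\,\Sigma\,dx$. By the definition of $X$ and $Y$, the powers leaving the near and far faces with direction cosine $c$ are $\frac12X\,dc$ and $\frac12Y\,dc$. The intensity $\iota(x,c)$ in the slab obeys
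\begin{equation}
	c\,\partial_x\iota+\iota=\frac{\Sigma}{2}\,,\qquad\Sigma=\delta(x-\tau)+\int_{-1}^1dc\,\iota\,.
\end{equation}
For an odd polynomial $y(x)$ of degree at most three, define $\psi=\sum_nc^ny^{(n)}(x)$, so that $\psi-c\,\partial_x\psi=y$. Integrating $\partial_x(c\,\iota\,\psi)=\frac12\psi\Sigma-\iota\,y$ over $x$ and $c$, we find
\begin{equation}
	\frac12\int_0^1dc\,(X-Y)\,\psi(\tau,c)=y(\tau)+\frac13\int dx\,\Sigma\,y''\,.
\end{equation}
The choices $y=x$ and $y=x^3$ give
\begin{equation}
	\tau z_0+z_1=2\tau\,,
	\qquad
	\tau^3z_0+3\tau^2z_1+6\tau z_2+6z_3=2\tau^3+4\phi(\tau)\,.
\end{equation}
Eliminating $z_0$, and using $\phi(\tau)=\tau j_0(R)$ together with \eqref{E:j0R}, we obtain \eqref{E:a}. As $\tau\to\infty$, $Y$ vanishes and $X$ tends to the conservative $H$ function, whose first moment is $2/\sqrt3$ \cite{Chandrasekhar}. Thus $a\to\sqrt3$.

\section{Transport coefficients of the electrons}
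\label{A:electrons}

Following \cite{GKR}, we keep only elastic Coulomb scattering off non-degenerate protons of density $n_p$. For an electron of energy $E\gg m$, the cross section for scattering through an angle $\vartheta$ is
\begin{equation}
	4\alpha^2\,\frac{E^2\cos^2(\vartheta/2)+m^2\sin^2(\vartheta/2)}{\left(4E^2\sin^2(\vartheta/2)+q_D^2\right)^2}
\end{equation}
per unit solid angle, where $q_D$ is the Debye momentum. The first term in the numerator preserves helicity and the second flips it. Integrating the first with the weight $1-\cos\vartheta$ gives the inverse transport time, and integrating the second gives the flip rate per electron. To logarithmic accuracy,
\begin{equation}
\label{E:rates}
	\frac{1}{t_{\rm tr}}=\frac{2\pi\alpha^2n_p\Lambda}{E^2}\,,
	\qquad
	w=\frac{\pi\alpha^2m^2n_p\Lambda}{E^4}\,,
	\qquad
	\Lambda\simeq\ln\frac{4\mu^2}{q_D^2}\,.
\end{equation}
At the Fermi surface $w$ is the rate computed in \cite{GKR}. Their screening formula gives $\Lambda\simeq4$--$5$ for $\mu=200$ MeV and $T=30$ MeV.

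The density of states of each chirality is $E^2/2\pi^2$, and neutrality gives $n_p=\mu^3/3\pi^2$. For $eB\ll\mu^2$ the field does not affect these rates or the Ohmic current along $\hat{\bm z}$. For $T,|\Delta|\ll\mu$ we then have
\begin{equation}
	\gamma=\frac{\mu^2}{2\pi^2}\,w(\mu)=\frac{\alpha^2m^2\Lambda\,\mu}{6\pi^3}\,,
	\qquad
	\sigma=\frac{\mu^2}{3\pi^2}\,t_{\rm tr}(\mu)=\frac{\mu}{2\pi\alpha^2\Lambda}\,.
\end{equation}
Substituting into \eqref{E:ellstar} and into $b^2=\gamma\sigma$ gives the values of $\ell_*$ and $B_*$ in \eqref{E:coefficients}.

Finally, electrons of energy $E$ contribute to the Ohmic current with a weight proportional to $E^2t_{\rm tr}\propto E^4$ times $-\partial_E(f_R+f_L)$. The second factor, once normalized, is a distribution with mean $\mu$ and variance $\pi^2T^2/3+\Delta^2/4$. Denoting averages over it by a bar,
\begin{equation}
	\Pi=\frac{\overline{E^5}}{\overline{E^4}}\simeq\mu+\frac4\mu\left(\frac{\pi^2T^2}{3}+\frac{\Delta^2}{4}\right)\,,
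\end{equation}
which is the first relation in \eqref{E:coefficients}.

\end{appendix}

\end{document}
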